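\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\hm}{\mathbin{|^{\negmedspace\scriptstyle /}}}
\newcommand{\pc}{\mathbin{|}}
\newcommand{\mv}[1]{\xrightarrow{\,#1\,}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}_{\mathit{2S}}}}
\newcommand{\HCCS}{\mathrm{CCS}_H}
\newcommand{\E}{\mathcal{E}}
\newcommand{\st}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[A Short Completeness Proof for Split-2 Bisimilarity]
{A Short Proof that Split-2 Bisimilarity is Finitely Axiomatizable
over CCS with Hennessy's Merge}
\author{Claude}
\date{Autonomous unpublished manuscript}

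\begin{abstract}
This note gives a short, self-contained proof of a theorem of Aceto,
Fokkink, Ing\'olfsd\'ottir and Luttik: ten equations and one equation
schema axiomatize split-2 bisimilarity over the recursion, relabelling
and restriction free fragment of CCS extended with Hennessy's merge.
The original proof rests on a cancellation theorem, which is derived
from the unique decomposition of states into parallel primes. The
present proof needs neither result. It is the usual
summand-by-summand induction, with a hypothesis that also keeps track
of the multiset of actions that have started and not yet finished.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect:intro}

The subject of this note is the equational theory of parallel
composition modulo \emph{split-2 bisimilarity}~\cite{GV87,He88}, the
variant of bisimilarity in which an observer sees the start and the
finish of an action as separate events. Aceto, Fokkink,
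Ing\'olfsd\'ottir and Luttik showed in~\cite{AFIL05} that, for a finite
set of actions, this equivalence has a finite axiomatization over
$\HCCS$, a fragment of Milner's CCS~\cite{Mi89} extended with one
auxiliary operator due to Hennessy. We give a simpler proof of their
theorem, for the same language and the same axioms. We first recall
where the theorem comes from and how it was proved.

Hennessy and Milner~\cite{HM85} axiomatized bisimilarity over recursion
free CCS by means of the expansion law, which stands for infinitely
many equations. Bergstra and Klop~\cite{BK84} made do with finitely
many by adding two operators, the left merge and the communication
merge, and Moller~\cite{Mo90,Mo90a} showed that some extension of the
signature is unavoidable. The merge $\hm$ of Hennessy~\cite{He88}
combines the two operators in one. He used it to axiomatize, among
other things, a weak version of split-2 bisimilarity; his treatment was
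later corrected by Aceto~\cite{Ac94}. Modulo ordinary bisimilarity,
Hennessy's merge does not yield a finite axiomatization~\cite{AFIL05a},
and under natural assumptions neither does any other single binary
operator~\cite{ACFIL20}. The theorem of~\cite{AFIL05} shows that the
obstruction disappears when actions are split. A fuller history is
given in the survey~\cite{AACIL21}.

The proof in~\cite{AFIL05}, which follows Hennessy's outline, is the
only earlier proof of that theorem known to us. Its crux is the
cancellation property
\begin{equation}\label{Eqn:cancel}
a_S p \pc p' \bis a_S q \pc q'
\quad\text{implies}\quad
p \bis q \ \text{ and } \ p' \bis q' ,
\end{equation}
where $a_S p$ is the state of the process $ap$ after $a$ has started.
To obtain~\eqref{Eqn:cancel}, the authors show that $a_S p$ is prime
and that every state factors uniquely into primes. For the latter, they
verify that states form a stratified, precompositional, positively
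ordered commutative monoid, and invoke Luttik's decomposition theorem
for such monoids~\cite{Lu03}. They also use normal forms that are
saturated with $\tau$-summands at every level, constructed by a
lexicographic induction on depth and size.

We do not prove~\eqref{Eqn:cancel} beforehand, nor do we replace it by
a direct cancellation lemma of the kind found in~\cite{CH89,MM93}.
Instead we strengthen the statement of completeness. A state consists
of a process and a multiset of pending actions, and we show by
induction on depth that split-2 bisimilar states agree in \emph{both}
parts up to provable equality. Starting an action adds one element to
the multiset on each side. If the multisets are equal before and after,
then the added elements are equal, and this is all the cancellation
that the proof requires. Primes and ordered monoids play no role, and
head normal forms, obtained by structural induction, take the place of
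saturated normal forms.

Several ingredients are borrowed. The absorption of summands one at a
time goes back to~\cite{HM85}. The shape of the summands, and the use
of axiom HM6 to account for synchronizations, come
from~\cite{He88,AFIL05}. Reasoning about states as well as processes is
customary in split semantics~\cite{AH93,He88}, and recording the
actions in progress as a separate part of a state is familiar from the
Petri net semantics of~\cite{GV87}. The contribution of this note is
the induction that proves Theorem~\ref{Thm:states}.

\medskip

Sect.~\ref{Sect:HCCS} defines the language and the equivalence.
Sect.~\ref{Sect:ax} presents the axioms and proves their soundness, the
details of which are omitted in~\cite{AFIL05}, and their completeness.
No result from the works cited above is used in the proofs.

\section{The Language $\HCCS$}\label{Sect:HCCS}

The definitions in this section are those of~\cite{AFIL05,He88}. Fix a
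set $\Lambda$ of names and a disjoint set
$\bar\Lambda=\{\bar a : a\in\Lambda\}$ of complements, with
$\bar{\bar a}=a$. The letter $a$ ranges over the \emph{visible actions}
$\Lambda\cup\bar\Lambda$, and $\mu$ over the \emph{actions}
$A=\Lambda\cup\bar\Lambda\cup\{\tau\}$. An \emph{event} $e$ is an
action, or the start $S(a)$ of a visible action, or its finish $F(a)$.
\emph{Processes} $p,q,r$ (the closed terms of $\HCCS$) and
\emph{states} $s,t,u$ are generated by
\[
p ::= \nil \ \big|\ \mu p \ \big|\ p+p \ \big|\ (p\pc p)
      \ \big|\ (p\hm p) ,
\qquad\qquad
s ::= p \ \big|\ a_S p \ \big|\ (s\pc s) .
\]
Prefixing binds most strongly and $+$ most weakly. The transitions
between states are those derivable by the rules in
Table~\ref{tab:sos}.

\begin{table}[ht]
\caption{Transition rules for states}\label{tab:sos}
\begin{gather*}
ap \mv{S(a)} a_S p \qquad\quad
a_S p \mv{F(a)} p \qquad\quad
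\mu p \mv{\mu} p
\\[1ex]
\frac{p\mv{e}s}{p+q\mv{e}s} \qquad
\frac{q\mv{e}s}{p+q\mv{e}s} \qquad
\frac{p\mv{e}s}{p\hm q\mv{e}s\pc q} \qquad
\frac{p\mv{a}p' \quad q\mv{\bar a}q'}{p\hm q\mv{\tau}p'\pc q'}
\\[1ex]
\frac{s\mv{e}s'}{s\pc t\mv{e}s'\pc t} \qquad
\frac{t\mv{e}t'}{s\pc t\mv{e}s\pc t'} \qquad
\frac{s\mv{a}s' \quad t\mv{\bar a}t'}{s\pc t\mv{\tau}s'\pc t'}
\end{gather*}
\end{table}

The rules show that a process has no $F(a)$-transitions, and that its
$\mu$-transitions lead to processes. Moreover, if each prefix $\mu$ is
given weight $2$ and each prefix $a_S$ weight $1$, then every
transition lowers the total weight. Hence each state has a longest
sequence of transitions, whose length is called its \emph{depth}.

\begin{defi}
A \emph{bisimulation} is a symmetric relation $R$ on states such that,
if $s\mathrel{R}t$ and $s\mv{e}s'$, then $t\mv{e}t'$ for some $t'$ with
$s'\mathrel{R}t'$. The largest bisimulation is called \emph{split-2
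bisimilarity} and is written $\bis$.
\end{defi}

From now on, ``bisimilar'' refers to the equivalence relation $\bis$.
Bisimilar states have equal depth, and transitions decrease depth.

\begin{fact}\label{Fact:cong}
The relation $\bis$ is preserved by the operators of $\HCCS$, by the
prefixes $a_S$, and by parallel composition of states. Modulo $\bis$,
parallel composition of states is commutative and associative, with
unit $\nil$.
\end{fact}

\begin{proof}
However a parallel composition is bracketed, its transitions are the
moves of one component and the synchronizations of two, and they leave
the bracketing intact. So the symmetric closure of each of the
following relations is a bisimulation:
\begin{gather*}
\{(s\pc t,\ s'\pc t') : s\bis s',\ t\bis t'\},\\
\{(s\pc t,\ t\pc s)\},\qquad
\{((s\pc t)\pc u,\ s\pc(t\pc u))\},\qquad
\{(s\pc\nil,\ s)\}.
\end{gather*}
Now let $p\bis p'$ and $q\bis q'$. Matching initial transitions gives
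$a_Sp\bis a_Sp'$, then $\mu p\bis\mu p'$, and also $p+q\bis p'+q'$. It
gives $p\hm q\bis p'\hm q'$ as well, because the matched targets are
parallel compositions of bisimilar states.
\end{proof}

\section{Axiomatizing Split-2 Bisimilarity over $\HCCS$}\label{Sect:ax}

Table~\ref{tab:ax} lists the axiom system $\E$ of~\cite{AFIL05}, whose
equations originate in~\cite{He88}. There is one instance of HM6 for
each visible action $a$, so $\E$ is finite whenever $A$ is. The term
$x\pc y\pc w$ in HM6 may be bracketed either way; nothing below depends
on the choice.

\begin{table}[ht]
\caption{The axiom system $\E$}\label{tab:ax}
\[
\begin{array}{lrcl}
\mathrm{A1} & x+y &\approx& y+x\\
\mathrm{A2} & (x+y)+z &\approx& x+(y+z)\\
\mathrm{A3} & x+x &\approx& x\\
\mathrm{A4} & x+\nil &\approx& x\\
\mathrm{HM1} & (x+y)\hm z &\approx& x\hm z+y\hm z\\
\mathrm{HM2} & (x\hm y)\hm z &\approx& x\hm(y\pc z)\\
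\mathrm{HM3} & x\hm\nil &\approx& x\\
\mathrm{HM4} & \nil\hm x &\approx& \nil\\
\mathrm{HM5} & \tau x\hm y &\approx& \tau(x\pc y)\\
\mathrm{HM6} & ax\hm((\bar a y\hm w)+z) &\approx&
               ax\hm((\bar a y\hm w)+z)+\tau(x\pc y\pc w)\\
\mathrm{M} & x\pc y &\approx& x\hm y+y\hm x
\end{array}
\]
\end{table}

With $\vdash$ denoting derivability in equational logic, the result to
be proved is the following. It holds for any set of names.

\begin{thm}[Aceto, Fokkink, Ing\'olfsd\'ottir and
Luttik~\cite{AFIL05}]\label{Thm:main}
Two processes $p$ and $q$ satisfy $p\bis q$ exactly when
$\E\vdash p\approx q$.
\end{thm}

For processes, we abbreviate $\E\vdash p\approx q$ to $p\approx q$, and
we write $[p]$ for the $\approx$-class of $p$. We write $p\le q$ for
$p+q\approx q$. By A1--A4, this defines a partial order on
$\approx$-classes, in which $+$ is the join and $[\nil]$ is the least
element. The two directions of the theorem are treated in turn.

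\begin{prop}[Soundness]\label{Prop:sound}
If $p\approx q$, then $p\bis q$.
\end{prop}

\begin{proof}
By Fact~\ref{Fact:cong}, it is enough to let $x,y,z,w$ be processes and
to check that the two sides of each axiom have the same transitions, up
to the commutative monoid laws for parallel composition in the targets.
\begin{itemize}
\item In A1--A4, HM1, HM4 and HM5 the two sides have identical
  transitions. For the last three, note that each rule for $\hm$ uses
  exactly one transition of the left argument, and that $\tau x$ cannot
  synchronize.
\item In HM2, the transitions of either side are the moves of $x$
  alone, the synchronizations of $x$ with $y$, and those of $x$ with
  $z$. The targets differ only in bracketing.
\item In HM3, the targets differ only by a parallel component $\nil$.
\item In HM6, the only transition of the additional summand is matched
  by the $\tau$-transition from the left-hand side to $x\pc(y\pc w)$.
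\item In M, the transitions of $x\pc y$ are the moves of $x$, the moves
  of $y$, and the synchronizations. The summand $x\hm y$ has those of
  the first and third kinds. The summand $y\hm x$ has those of the
  second and third kinds, with the components of the target swapped.
  \qedhere
\end{itemize}
\end{proof}

For completeness, we need to expose only the top level of a process.

\begin{defi}
A \emph{head normal form} is a finite sum of processes of the forms
$ap\hm p'$ and $\tau p$, where $p$ and $p'$ are arbitrary processes.
The empty sum is $\nil$.
\end{defi}

The transitions of a head normal form are those of its summands, namely
\[
ap\hm p'\mv{S(a)}a_Sp\pc p', \qquad
ap\hm p'\mv{a}p\pc p', \qquad
\tau p\mv{\tau}p,
\]
together with $ap\hm p'\mv{\tau}p\pc r$ for each transition
$p'\mv{\bar a}r$.

\begin{prop}[Head normalization]\label{Prop:hnf}
Every process is provably equal, and hence bisimilar, to a head normal
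form.
\end{prop}

\begin{proof}
We use structural induction. The cases $\nil$, $\tau p$ and $p+q$ are
immediate, and $ap\approx ap\hm\nil$ by HM3. For $p\hm q$, replace $p$
by a head normal form, and use HM1, HM2 and HM5 (or HM4, if the sum is
empty) to obtain
\[
\Big(\sum_i a_ip_i\hm p_i'+\sum_j\tau r_j\Big)\hm q
\ \approx\
\sum_i a_ip_i\hm(p_i'\pc q)+\sum_j\tau(r_j\pc q) .
\]
For $p\pc q$, use M and apply the same computation to $p\hm q$ and to
$q\hm p$.
\end{proof}

A $\tau$-transition need not come from a $\tau$-summand, but HM6
supplies such a summand when one is wanted.

\begin{lem}\label{Lem:tau}
If $p\mv{\tau}p'$, then $\tau p''\le p$ for some process $p''\bis p'$.
\end{lem}

\begin{proof}
Since $p'$ matters only up to $\bis$, Proposition~\ref{Prop:hnf} lets
us assume that $p$ is a head normal form. If $\tau p'$ is a summand of
$p$, take $p''=p'$. Otherwise $p$ has a summand $aq\hm r$ with
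$r\mv{\bar a}r'$ and $p'=q\pc r'$. A head normal form of $r$ must match
this $\bar a$-transition, so $r\approx(\bar a r_1\hm r_2)+r_3$ for some
$r_1,r_2,r_3$ with $r_1\pc r_2\bis r'$. Take $p''=q\pc r_1\pc r_2$.
Then $p''\bis p'$, and HM6 gives $\tau p''\le aq\hm r\le p$.
\end{proof}

We now formulate the statement on which the induction is carried out.

\begin{defi}
A \emph{pending action} is a pair $(a,[r])$, where $a$ is a visible
action and $r$ is a process. For a process $p$ and a finite multiset
$U=\{(a_1,[r_1]),\dots,(a_n,[r_n])\}$ of pending actions, let
\[
\st{U}{p} \ =\ (a_1)_S\,r_1\pc\cdots\pc(a_n)_S\,r_n\pc p .
\]
In particular, $\st{\emptyset}{p}=p$. Multiset sum is written $\uplus$.
\end{defi}

By Fact~\ref{Fact:cong} and soundness, the $\bis$-class of $\st{U}{p}$
does not depend on the order, the bracketing or the representatives
$r_i$. Nor does it change when $p$ is replaced by a bisimilar process.

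\begin{thm}\label{Thm:states}
If $\st{U}{p}\bis\st{V}{q}$, then $U=V$ and $p\approx q$.
\end{thm}

The case $U=V=\emptyset$ is the completeness of $\E$. So the proof of
Theorem~\ref{Thm:main} will be finished once we have established
Theorem~\ref{Thm:states}.

\begin{proof}[Proof of Theorem~\ref{Thm:states}]
By Proposition~\ref{Prop:hnf}, we may take $p$ and $q$ to be head
normal forms. A component $a_Sr$ can only perform $F(a)$, so it never
synchronizes, whereas $p$ cannot perform $F(a)$. Hence, with targets
taken up to $\bis$, the transitions of $\st{U}{p}$ are exactly the
following:
\begin{align}
\st{U}{p} &\mv{\mu} \st{U}{p'}
  &&\text{where } p\mv{\mu}p', \label{Eqn:act}\\
\st{U}{p} &\mv{S(a)} \st{U\uplus\{(a,[p_1])\}}{p_2}
  &&\text{where $ap_1\hm p_2$ is a summand of $p$}, \label{Eqn:start}\\
\st{U}{p} &\mv{F(a)} \st{U'}{r\pc p}
  &&\text{where } U=U'\uplus\{(a,[r])\}. \label{Eqn:finish}
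\end{align}
The transitions of $\st{V}{q}$ are described in the same way.

We argue by induction on the common depth of $\st{U}{p}$ and
$\st{V}{q}$. Depth is invariant under $\bis$ and decreases along
transitions, so the induction hypothesis applies to the targets of any
pair of matching transitions. We prove the two conclusions one after
the other.

\medskip\noindent
\textsc{Proof that $U=V$.}
\begin{itemize}
\item Suppose that one of $p$ and $q$ has a summand. Then that process
  can perform some action $\mu$. Matching this transition
  by~\eqref{Eqn:act} gives $\st{U}{p'}\bis\st{V}{q'}$ for some $p'$ and
  $q'$. By induction, $U=V$.
\item Suppose that $p=q=\nil$. If $U$ and $V$ are both empty we are
  done, so assume, by symmetry, that $U=U'\uplus\{(a,[r])\}$. Matching
  the $F(a)$-transition~\eqref{Eqn:finish} gives
  $V=V'\uplus\{(a,[r'])\}$ with $\st{U'}{r}\bis\st{V'}{r'}$. By
  induction, $U'=V'$ and $[r]=[r']$. Hence $U=V$.
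\end{itemize}

\medskip\noindent
\textsc{Proof that $p\approx q$.}
By symmetry it suffices to show $p\le q$, that is, that every summand
of $p$ is below $q$.
\begin{itemize}
\item Consider a summand $ap_1\hm p_2$. By~\eqref{Eqn:start}, $q$ has a
  summand $aq_1\hm q_2$ with
  \[
  \st{U\uplus\{(a,[p_1])\}}{p_2}\ \bis\ \st{V\uplus\{(a,[q_1])\}}{q_2}.
  \]
  By induction, $p_2\approx q_2$ and
  $U\uplus\{(a,[p_1])\}=V\uplus\{(a,[q_1])\}$. We already know that
  $U=V$, so $[p_1]=[q_1]$. Therefore
  $ap_1\hm p_2\approx aq_1\hm q_2\le q$.
\item Consider a summand $\tau p'$. By~\eqref{Eqn:act}, there is a
  transition $q\mv{\tau}q'$ with $\st{U}{p'}\bis\st{V}{q'}$.
  Lemma~\ref{Lem:tau} provides $q''\bis q'$ with $\tau q''\le q$. Then
  $\st{U}{p'}\bis\st{V}{q''}$, so $p'\approx q''$ by induction.
  Therefore $\tau p'\approx\tau q''\le q$. \qedhere
\end{itemize}
\end{proof}

\begin{rem}
The cancellation property~\eqref{Eqn:cancel}, on which the proof
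in~\cite{AFIL05} depends, now comes as a by-product. Apply
Theorem~\ref{Thm:states} to the states $\st{\{(a,[p])\}}{p'}$ and
$\st{\{(a,[q])\}}{q'}$, and then use soundness.
\end{rem}

\end{document}
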